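\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,amsmath,hyperref}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Adaptive Metropolis in polynomial time]{Mean field limit of the Adaptive Metropolis algorithm - polynomial time for ill-conditioned targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adaptive Metropolis algorithm preconditions a random walk sampler with the empirical covariance of its own past. We prove that, for suitable values of its parameters, it samples from the target and learns its covariance in a number of steps polynomial in the dimension and in the logarithm of the condition number. The target has to satisfy a Poincar\'e inequality and a one-sided smoothness bound in some affine frame unknown to the algorithm. Convexity is not required. Already for Gaussian targets, the gain over every isotropic Gaussian proposal is exponential. We also obtain convergence to the mean field process at rate $n^{-1/2}$, up to logarithms, with polynomial constants.
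\end{abstract}

\maketitle

\section{Introduction}
\noindent
The Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen \cite{HST} is the prototype of the Markov chain Monte Carlo methods that tune themselves while running. To sample from a probability density $\pi=e^{-V}$ on $\R^d$, it proposes
\begin{align*}
Y_{n+1}&=X_n+\theta S_n^{1/2}Z_{n+1},\\
S_n&=\varepsilon\,\Id+\mathrm{Cov}(X_1,\dots,X_n),
\end{align*}
with $Z_{n+1}$ standard Gaussian and $\theta,\varepsilon>0$, and applies the Metropolis rule. Adaptation starts after an initial phase of $n_0$ steps.

The possible gain is visible when $\pi$ is Gaussian with a covariance $\Sigma$ of condition number $\kappa$. An isotropic proposal then has relaxation time at least of order $\sqrt\kappa$. The proposal covariance $\theta^2\Sigma$, with $\theta=2.38/\sqrt d$ as in \cite{RGG}, removes $\kappa$ altogether (see \cite{ALPW}, \cite{HL} for more general targets). But estimating $\Sigma$ seems to require a chain that already mixes. The problem is whether AM overcomes this circularity, that is, whether its total cost, learning included, can be polynomial in $d$ and $\log\kappa$.

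The asymptotic validity of AM has been studied in depth, see e.g.\ \cite{HST}, \cite{AM}, \cite{RR}, \cite{SV}, the survey \cite{LaV} and the recent paper \cite{Ch}. Where these arguments give rates, they use mixing bounds that hold simultaneously for all proposals under consideration, as do the error bounds of \cite{HR} for increasingly rare adaptation. Such bounds are governed by the worst proposal and cannot show a gain from adaptation. The work closest to ours is by Vihola \cite{Vi}. He found that for the flat, improper target and $\varepsilon=0$ the expected covariance grows roughly like $e^{2\theta\sqrt n}$, and he predicted similar growth for smooth targets until $S_n$ reaches the right magnitude. For an ill-conditioned target, however, some directions must keep growing after others have saturated, and the adapted chain does not preserve $\pi$ in the meantime.

Logarithmic dependence on the conditioning is known for log-concave targets through specially designed rounding algorithms \cite{LoV}. Other approaches use Gaussian cooling \cite{HoL} or parallel ensembles \cite{TC}. These results do not concern AM.

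In this paper we solve the problem for targets that are smooth and satisfy a Poincar\'e inequality after some unknown linear change of variables, see Assumption \ref{ass}. Theorem \ref{main} gives non-asymptotic bounds for the covariance, for ergodic averages and for the distance to the mean field process. Theorem \ref{tuning} turns them into a running time polynomial in $d$, $\log\kappa$, the smoothness constant and the initial distance. It does so for two tunings: the usual scale of $\theta$ with a polynomially long initial phase, or a polynomially small $\theta$ with no initial phase. To our knowledge no such bound was available for AM, even for Gaussian targets. We also know of none for any other sampler on our class of non-convex potentials.

Our mean field formulation follows the analysis of Ensemble Square Root Filters by Lange and Stannat \cite{LS}. They write the filter as a map that depends on the ensemble through its empirical moments, and they prove a Lipschitz bound in the covariance that survives when this matrix degenerates. They then couple the filter to a mean field process, with stopping times that control the trace. Our proof resembles this scheme, with the history of the chain as the ensemble. The Lipschitz bound that we need concerns exit probabilities over very long times (Lemma \ref{exit}), and we prove it by a different method, complex interpolation. It confines the chain before any mixing is available (Theorem \ref{confine}).

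\subsection{Notation}
We write $|x|$ for the Euclidean norm, $\|A\|$ for the spectral norm, and $\preceq$ for the order of symmetric matrices. For $S$ positive definite,
\[
|x|_S^2:=x^TS^{-1}x,\qquad \Delta(S,S'):=\|S^{-1/2}S'S^{-1/2}-\Id\|.
\]
The mean and covariance of $\pi$ are $\mu$ and $\Sigma$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(\pi)$, and $\|\nu-\nu'\|_\TV:=\sup_A|\nu(A)-\nu'(A)|$. Constants in $O(\cdot)$ are absolute, except that in lemmata with a parameter $p$ they may depend on $p$.

\section{Algorithm}

\subsection{The history as an ensemble}
Let $q_S$ be the density of $\mathcal N(0,\theta^2S)$ and $\alpha(x,y):=1\wedge\pi(y)/\pi(x)$. The Metropolis kernel with frozen matrix $S$ and its acceptance rate are
\begin{align*}
P_Sf(x)&:=f(x)+\int(f(y)-f(x))\,\alpha(x,y)q_S(y-x)\dd y,\\
a_S(x)&:=\int\alpha(x,y)q_S(y-x)\dd y.
\end{align*}
Expectation for the chain $(X_j)_{j\ge0}$ with kernel $P_S$ started at $x$ is denoted by $\E^S_x$.

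Fix $n_0\ge2$ and an initial ensemble $X_1,\dots,X_{n_0}$, which is deterministic until Theorem \ref{tuning}. For $n\ge n_0$ put
\[
m_n:=\frac1n\sum_{k=1}^nX_k,\qquad
S_n:=\Gamma+\frac1{n-1}\sum_{k=1}^n(X_k-m_n)(X_k-m_n)^T
\]
with $\Gamma=\varepsilon\,\Id$. Given $\cF_n:=\sigma(X_1,\dots,X_n)$, draw $X_{n+1}$ from $P_{S_n}(X_n,\cdot)$. This is the algorithm of \cite{HST}, with no projections or restarts. With $\xi_n:=X_{n+1}-m_n$ one has
\begin{equation}\label{rec}
nS_{n+1}=(n-1)S_n+\Gamma+\frac n{n+1}\,\xi_n\xi_n^T.
\end{equation}
In particular $(n-1)S_n$ is nondecreasing, and
\begin{equation}\label{eta}
1\wedge\Delta(S_n,S_{n+1})\le\eta_n:=1\wedge\Big(\frac1n+\frac{|\xi_n|_{S_n}^2}{n+1}\Big).
\end{equation}

\subsection{Choice of the target}
The following is assumed throughout.

\begin{assum}\label{ass}
The potential $V:\R^d\to\R$ is Borel. There are a positive definite matrix $\Lambda$ and $\beta\ge1$ such that
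\begin{gather}
V(x+w)+V(x-w)-2V(x)\le2+\beta|w|_\Lambda^2,\label{smooth}\\
\Var_\pi(f)\le\int\nabla f^T\Lambda\nabla f\dd\pi\label{PI}
\end{gather}
for all $x,w\in\R^d$ and all bounded Lipschitz $f$. Moreover $0<\varepsilon\le\lambda_{\min}(\Lambda)$.
\end{assum}

\begin{remark}
Both inequalities hold if $\Lambda^{-1}\preceq\nabla^2V\preceq\beta\Lambda^{-1}$. In that case $\beta$ can be taken to be the condition number after the best linear preconditioning. Since $2G|w|\le1+G^2|w|^2$, condition \eqref{smooth} also allows Lipschitz terms such as $\ell^1$ penalties. Neither condition requires convexity.
\end{remark}

The size of the problem is measured by
\[
r_0:=\max_{k\le n_0}|X_k-\mu|_\Lambda,\qquad
L_0:=2+d+\beta+r_0+|\log\theta|+\log\frac{\|\Lambda\|}{\varepsilon}.
\]
The map $x\mapsto\Lambda^{-1/2}(x-\mu)$ transforms the algorithm, in law, into the same algorithm with $\Gamma=\varepsilon\Lambda^{-1}$. Theorems are stated in the original coordinates. In the lemmata and in the proofs of Theorems \ref{confine} and \ref{main} we use the new ones, with $V$ again normalised by $\pi=e^{-V}$. Thus
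\begin{equation}\label{norm}
\Lambda=\Id,\quad\mu=0,\quad e^{-L_0}\Id\preceq\Gamma\preceq\Id,\quad
\|q_S\|_\infty\le e^{2L_0^2}\ \text{ for }S\succeq\Gamma .
\end{equation}

\begin{lemma}\label{target}
There is an absolute constant $c$ such that for all $\rho\ge1$:
\begin{itemize}
\item[(a)] $(64\beta)^{-1}\Id\preceq\Sigma\preceq\Id$ and $\pi(|x|>\rho)\le3e^{\sqrt d-\rho}$;
\item[(b)] $|x|-L_0^{c}\le V(x)\le L_0^{c}(1+|x|^2)$;
\item[(c)] $|V(x)-V(y)|\le4$ if $|x|,|y|\le2\rho$ and $|x-y|\le(L_0\rho)^{-c}$;
\item[(d)] $a_S(x)\ge(2e)^{-1}\det(\Id+\beta\theta^2S)^{-1/2}$ for all $x$ and $S$.
\end{itemize}
\end{lemma}

\noindent
Appendix \ref{Atarget} contains the proof.

\subsection{Dependence on the covariance}
Two estimates, proved in Appendix \ref{Acov}, are used repeatedly. The first compares AM with a frozen chain.

\begin{lemma}\label{freeze}
For all positive definite $S,S'$ and all $x$,
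\begin{equation}\label{onestep}
\|P_S(x,\cdot)-P_{S'}(x,\cdot)\|_\TV\le2\sqrt d\,(1\wedge\Delta(S,S')).
\end{equation}
Let $k\ge n_0$, $T\ge1$ and $r\le1/2$. Let $S$ and $\Phi:(\R^d)^T\to[0,1]$ be $\cF_k$-measurable, and let $E$ be the event that $\Delta(S,S_i)\le r$ for $k\le i<k+T$. Then
\begin{equation}\label{block}
\E[\one_E\Phi(X_{k+1},\dots,X_{k+T})\mid\cF_k]\le\E^S_{X_k}[\Phi(X_1,\dots,X_T)]+r\sqrt{dT}.
\end{equation}
\end{lemma}

The second is the determinant argument known from recursive least squares \cite{LW}.

\begin{lemma}\label{var}
If $n\ge n_0$ and $\max_{k\le n}|X_k|\le\rho$, then
\[
\sum_{k=n_0}^{n-1}\eta_k\le\log n+2d\big(L_0+\log(n(1+\rho^2))\big).
\]
\end{lemma}

\section{Confinement of the ensemble}
\noindent
Every $P_S$ preserves $\pi$, but feedback through $S_n$ could push the chain into the tails. The next theorem excludes this for exponentially long times, however degenerate $S_n$ is.

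\begin{theorem}\label{confine}
There is an absolute constant $c_0\ge3$ such that for all $\theta>0$, $n_0\ge2$ and $L\ge L_0$,
\[
\P\Big[\max_{k\le e^L}|X_k-\mu|_\Lambda>L^{c_0}\Big]\le e^{-10L}.
\]
\end{theorem}

At the price of increasing $c_0$, we may assume that $L$ exceeds any given absolute constant. Put $N:=\lfloor e^L\rfloor$ and $H:=L^3$. For a level $\ell$ let
\[
D_\ell:=\{\ell\le V<\ell+H\},\qquad D_\ell^+:=\{V\ge\ell+H\}.
\]
With $\tau:=\inf\{j\ge0:X_j\notin D_\ell\}$, define the discounted probability of an upward exit,
\[
u_{S,\ell}(x):=\E_x^S\big[(1+1/N)^{-\tau};\ \tau<\infty,\ X_\tau\in D^+_\ell\big].
\]
On $D_\ell$ it satisfies $P_Su_{S,\ell}=(1+1/N)u_{S,\ell}$. Summing \eqref{onestep} over $N$ steps would give a Lipschitz constant of order $N$ in $S$. In fact a power of $\log N$ suffices.

\begin{lemma}\label{exit}
Let $L\ge L_0$ be larger than a suitable absolute constant, $\ell\le N^2$ and $S,S'\succeq\Gamma$. Then
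\begin{itemize}
\item[(a)] $u_{S,\ell}(x)\le N^{-2}$ whenever $V(x)=\ell$;
\item[(b)] $\sup_x|u_{S',\ell}(x)-u_{S,\ell}(x)|\le O(L^4)\,(1\wedge\Delta(S,S'))+N^{-2}$.
\end{itemize}
\end{lemma}

\noindent
We prove this in Appendix \ref{Aexit}.

\begin{proof}[Proof of Theorem \ref{confine}]
We may assume $N>n_0$. Let $\sigma$ be the first $k>n_0$ with $V(X_k)>V(X_{k-1})+H$. The Metropolis rule gives $\P[\sigma\le N]\le Ne^{-H}$. For $k\le N$ with $k<\sigma$, Lemma \ref{target}(b) gives $V(X_k)\le L^{O(1)}+NH\le N^2$ and $|X_k|\le2N^2$. Hence, by Lemma \ref{var},
\begin{equation}\label{budget}
\sum_{k=n_0}^{N-1}\one_{\{k+1<\sigma\}}\eta_k=O(L^2)\quad\text{on every path.}
\end{equation}

Set $\ell_{n_0}:=V(X_{n_0})$. Let $\ell_{k+1}:=\ell_k$ if $X_{k+1}\in D_{\ell_k}$, and $\ell_{k+1}:=V(X_{k+1})$ otherwise. Thus $X_k\in D_{\ell_k}$ always. Put
\[
U_k:=\one_{\{k<\sigma\}}u_{S_k,\ell_k}(X_k),\qquad
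I_{k+1}:=\one_{\{k+1<\sigma\}}\one_{D^+_{\ell_k}}(X_{k+1}).
\]
For $k<\sigma\wedge N$ we claim
\[
U_{k+1}+I_{k+1}\le u_{S_k,\ell_k}(X_{k+1})+O(L^4)\one_{\{k+1<\sigma\}}\eta_k+N^{-2}.
\]
If $k+1=\sigma$, the left side vanishes. If $k+1<\sigma$ and $X_{k+1}\in D_{\ell_k}$, the claim follows from Lemma \ref{exit}(b) and \eqref{eta}. In the remaining case $u_{S_k,\ell_k}(X_{k+1})=I_{k+1}$, and $U_{k+1}\le N^{-2}$ by Lemma \ref{exit}(a).

The first term on the right has conditional mean $(1+1/N)U_k\le U_k+1/N$. Summing and using \eqref{budget}, we find an integer $B=O(L^6)$ with
\[
\E\Big[\sum_{j<k\le N}I_k\,\Big|\,\cF_j\Big]\le B,\qquad n_0\le j\le N .
\]
The same bound then holds at stopping times $j$. Apply Markov's inequality at the times when the count $\sum I_k$ reaches a multiple of $2B$. This gives $\P[\sum_{k\le N}I_k\ge2iB]\le2^{-i}$ for all $i\ge1$. So the count is $O(L^7)$ with probability at least $1-e^{-11L}$.

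Before time $\sigma$ the level increases only when $I_k=1$, and then by at most $2H$. Outside an event of probability $Ne^{-H}+e^{-11L}\le e^{-10L}$ we therefore have $V(X_k)\le V(X_{n_0})+O(L^{10})$ for $n_0\le k\le N$. Lemma \ref{target}(b) concludes the proof.
\end{proof}

\section{Mean field limit}
\noindent
Replacing the empirical covariance by the covariance of the current law leads to the mean field process
\[
\bar X_{k+1}\sim P_{\Gamma+\mathrm{Cov}(\bar X_k)}(\bar X_k,\cdot).
\]
We start it from $\pi$. It is then the stationary Metropolis chain with the matrix $\bar S:=\Gamma+\Sigma$, the chain one would run if $\Sigma$ were known.

\subsection{The Gaussian case}\label{gauss}
For $\pi=\mathcal N(\mu,\Sigma)$, conditions \eqref{smooth} and \eqref{PI} hold with $\Lambda=\Sigma$ and $\beta=1$. Let $d\ge2$, let $\sigma_-^2$ and $\sigma_+^2$ be the extreme eigenvalues of $\Sigma$, and let $\kappa=\sigma_+^2/\sigma_-^2$. Consider an isotropic proposal $w\sim\mathcal N(0,s^2\Id)$, with components $w_\pm$ along the corresponding eigenvectors. One has $\int\pi(x)\wedge\pi(x+w)\dd x\le e^{-|w|_\Sigma^2/8}$. Testing with the coordinate of largest variance therefore bounds the spectral gap by
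\[
\E\Big[\frac{w_+^2}{\sigma_+^2}e^{-w_+^2/(8\sigma_+^2)}\Big]\,
\E\Big[e^{-w_-^2/(8\sigma_-^2)}\Big]
=O\Big(\frac s{\sigma_+}\cdot\frac{\sigma_-}s\Big)=O(\kappa^{-1/2}),
\]
whatever $s$ is. The bounds below involve only $\log\kappa$.

\subsection{Main results}
For $\delta\in(0,1)$ put $b^2:=d\vee\max_{k\le n_0}|X_k-X_1|_\Lambda^2$ and
\[
K_0:=L_0+\theta^{-1}+e^{\beta\theta^2b^2}+\log(1/\delta),\qquad K_n:=K_0+\log n\quad(n\ge1).
\]
If $b^2=d$ and $\theta=O((\beta d)^{-1/2})$, the exponential term is a constant.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds if $n_0\ge K_0^C$. Put
\[
e_n:=K_n^C\Big(\frac{n_0}n+\frac1{\sqrt n}\Big).
\]
\begin{itemize}
\item[(i)] Let $f$ be Borel with $|f|\le1$. With probability at least $1-\delta$, for all $n\ge n_0$,
\[
\Delta(\Sigma,S_n-\Gamma)\vee|m_n-\mu|_\Sigma\vee\Big|\frac1n\sum_{k=1}^nf(X_k)-\pi(f)\Big|\le e_n .
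\]
\item[(ii)] For all $n\ge2n_0$, $\ \|\Law(X_n)-\pi\|_\TV\le\delta+K_n^C/n$.
\item[(iii)] For all $n\ge2n_0$ and $j\ge1$,
\[
\|\Law(X_n,\dots,X_{n+j})-\Law(\bar X_0,\dots,\bar X_j)\|_\TV\le\delta+\sqrt j\,e_n .
\]
\end{itemize}
\end{theorem}

Call $S$ \emph{admissible} if $S\succeq\Gamma$ and $\inf_xa_S(x)\ge a:=K_0^{-12}$. In the coordinates \eqref{norm}, this property follows from a trace bound:
\begin{equation}\label{adm}
W_n:=\sum_{n_0<k\le n}|X_k|^2\le4dn\quad\Longrightarrow\quad S_n\text{ is admissible.}
\end{equation}
Indeed, $S_n\preceq\Id+\frac2n\sum_{k\le n}X_kX_k^T\preceq S'+4X_1X_1^T$ for some $S'\succeq0$ of trace at most $d+4b^2+8d\le13b^2$. Hence
\[
\det(\Id+\beta\theta^2S_n)\le e^{13\beta\theta^2b^2}(1+4\beta\theta^2r_0^2)\le K_0^{18},
\]
and Lemma \ref{target}(d) applies. In the same way $\bar S\preceq2\,\Id$ is admissible.

The proof rests on two properties of frozen chains. If $S$ is thin, the chain spends a fixed fraction of its time outside a large multiple of the proposal ellipsoid. If $S$ is not thin, the chain mixes.

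\begin{lemma}\label{escape}
For every $p\ge1$ there is $p'$, depending only on $p$, with the following property. Let $K\ge K_0$ and $T\ge K^{p'}$, and let $S$ be admissible with $\lambda_{\min}(S)\le K^{-p'}$. For $m\in\R^d$ put $F:=\{y:|y|\le K^p,\ |y-m|_S\le K^p\}$. Then
\[
\sup_x\frac1T\sum_{j=1}^TP_S^j(x,F)\le\frac35 .
\]
\end{lemma}

\begin{lemma}\label{mix}
For every $p\ge1$ there is $p'$, depending only on $p$, with the following property. Let $K\ge K_0$ and $T\ge K^{p'}$, and let $S\succeq K^{-p}\Id$ be admissible. Then $\|P_S^T(x,\cdot)-\pi\|_\TV\le e^{-K}$ for $|x|\le K^p$.
\end{lemma}

\noindent
Both are proved in Appendix \ref{Afrozen}.

\begin{proof}[Proof of Theorem \ref{main}]
All exponents below are fixed before $C$. For any absolute $C'$, a large enough $C$ ensures $N\ge K_N^{C'}$ for all $N\ge n_0$. We use this without further comment. Let
\[
\rho_N:=K_N^{c_0},\qquad G_N:=\Big\{\max_{k\le N}|X_k|\le\rho_N\Big\}.
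\]
By Theorem \ref{confine} and Lemma \ref{var},
\begin{equation}\label{GN}
\P[G_N^c]\le e^{-10K_N},\qquad\sum_{k=n_0}^{N-1}\eta_k=O(K_N^2)\ \text{ on }G_N .
\end{equation}

\smallskip
\noindent\emph{Step 1: all directions grow.}
In this step $N=2n_0$, $K=K_N$ and $\rho=\rho_N$. Put $n_1:=n_0+\lfloor n_0/\rho^2\rfloor$. On $G_N$ we have $W_{n_1}\le n_0$, so $S_k$ is admissible for $n_0\le k\le n_1$.

Call $k\in[n_0,n_1)$ \emph{far} if $|\xi_k|_{S_k}>K^p/4$. A far index has $\eta_k\ge K^{2p}/(16N)$. By \eqref{GN} we can fix an absolute $p\ge c_0$ such that on $G_N$ at most $(n_1-n_0)/100$ indices are far. Take $p'$ from Lemma \ref{escape}, enlarged so that $\lambda_*:=K^{-p'}\le1/(50\beta)$, and let $T:=\lceil K^{p'}\rceil$.

Consider the blocks $[k,k+T)$ with $k=n_0+iT$ and $0\le i<J$, where $J:=\lfloor(n_1-n_0)/T\rfloor\ge N/K^{O(1)}$. Call a block \emph{calm} if the sum of $\eta_j$ over it is at most $N^{-1/2}$. On $G_N$ at most $O(K^2)\sqrt N\le J/100$ blocks are not calm. For $j$ in a calm block, \eqref{eta} gives
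\[
\Delta(S_k,S_j)\le2N^{-1/2},\qquad
|m_{j+1}-m_j|_{S_j}=\frac{|\xi_j|_{S_j}}{j+1}\le n_0^{-1/2}.
\]
If moreover $j$ is not far, then $|X_{j+1}-m_k|_{S_k}\le K^p/2+2Tn_0^{-1/2}\le K^p$. On $G_N$ this means that $X_{j+1}$ lies in the set $F_k$ of Lemma \ref{escape} associated with $(m_k,S_k)$.

For the block starting at $k=n_0+iT$ put
\[
\zeta_i:=\one_{\{S_k\text{ admissible},\ \lambda_{\min}(S_k)\le\lambda_*\}}\,
\one_{\{\text{calm}\}}\,\frac1T\sum_{j=1}^T\one_{F_k}(X_{k+j}).
\]
It is $\cF_{k+T}$-measurable and takes values in $[0,1]$. By \eqref{block} and Lemma \ref{escape},
\[
\E[\zeta_i\mid\cF_k]\le\frac35+2\sqrt{dT/N}\le\frac23 .
\]
Suppose that $G_N$ holds and $\lambda_{\min}(S_k)\le\lambda_*$ for all $k\in[n_0,n_1]$. Then the counts above give $\sum_i\zeta_i\ge0.9J$. By the Azuma--Hoeffding inequality, the latter event has probability at most $e^{-J/50}\le e^{-10K}$. Hence, on $G_N$ and outside an event of that probability,
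\begin{equation}\label{grown}
S_k\succeq\lambda_*\Id\quad\text{for some }k\in[n_0,n_1].
\end{equation}

\smallskip
\noindent\emph{Step 2: averages up to a stopping time.}
Let $\sigma$ be the first $n\ge n_1$ with $W_n>4dn$ or $\lambda_{\min}(S_n)<\lambda_*/4$. Now fix any $N>n_1$, and write $K=K_N$ and $\rho=\rho_N$. Since $\lambda_*/4\ge K^{-O(1)}$, Lemma \ref{mix} provides $T=T_N=K^{O(1)}$ with
\begin{equation}\label{TN}
\|P_S^T(x,\cdot)-\pi\|_\TV\le1/N
\end{equation}
for $|x|\le\rho$ and all admissible $S\succeq\frac14\lambda_*\Id$.

Let $g$ be one of the functions $f$, $x_i\one_{\{|x|\le\rho\}}$ and $x_ix_j\one_{\{|x|\le\rho\}}$. We use the martingale decomposition of \cite{AM} with a truncated Poisson equation. Put
\[
\bar g:=g-\pi(g),\qquad h_k:=\sum_{j=0}^{T-1}P_{S_k}^j\bar g,\qquad
M_k:=h_k(X_{k+1})-P_{S_k}h_k(X_k).
\]
With all sums running over $n_1\le k<N$,
\begin{align*}
\sum\bar g(X_k)={}&\sum M_k+h_{n_1}(X_{n_1})-h_N(X_N)\\
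&+\sum(h_{k+1}-h_k)(X_{k+1})+\sum P_{S_k}^T\bar g(X_k).
\end{align*}
We have $|h_k|\le2T\rho^2$, so the $M_k$ are martingale differences bounded by $4T\rho^2$. Therefore
\begin{equation}\label{azuma}
\Big|\sum M_k\Big|\le20T\rho^2\sqrt{KN}
\end{equation}
with probability at least $1-2e^{-12K}$. By \eqref{onestep} and \eqref{eta}, $|h_{k+1}-h_k|=O(\sqrt d\,T^2\rho^2\eta_k)$. Thus on $G_N\cap\{\sigma\ge N\}$ all other terms on the right are at most $K^{O(1)}$ in modulus, by \eqref{GN}, \eqref{adm} and \eqref{TN}.

Let $G$ be the event on which all $G_N$ with $N\ge n_0$ hold, together with \eqref{grown} and with \eqref{azuma} for all $N>n_1$ and all $g$. Then
\[
\P[G^c]\le\sum_{N\ge n_0}e^{-2K_N}\le\delta .
\]
Lemma \ref{target}(a) gives $N\int_{|x|>\rho}|x|^2\dd\pi=O(1)$, so the truncation is harmless. On $G\cap\{\sigma\ge N\}$ we obtain
\begin{equation}\label{lln}
\Big|\sum X_k\Big|+\Big\|\sum(X_kX_k^T-\Sigma)\Big\|+\Big|\sum(f(X_k)-\pi(f))\Big|\le K_N^{O(1)}\sqrt N .
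\end{equation}

\smallskip
\noindent\emph{Step 3: $\sigma=\infty$ on $G$.}
By \eqref{grown} and the monotonicity of $(n-1)S_n$, we have $S_n\succeq\frac14\lambda_*\Id$ for $n_1\le n\le3n_0$. As $W_{n_1}\le n_0$, this gives $\sigma>n_1$. Suppose $\sigma=N<\infty$. By \eqref{lln} and $\Sigma\preceq\Id$,
\[
W_N\le n_0+dN+K_N^{O(1)}\sqrt N\le4dN .
\]
So the eigenvalue condition must fail, and $N>3n_0$. Keep only the terms $n_1\le k<N$ in the definition of $S_N$. Then \eqref{lln}, $|m_N|\le\rho_N$ and Lemma \ref{target}(a) give
\[
S_N\succeq\frac13\Sigma-\frac{K_N^{O(1)}}{\sqrt N}\Id\succeq\frac1{200\beta}\Id\succeq\frac{\lambda_*}4\Id,
\]
a contradiction.

Hence \eqref{lln} holds on $G$ for all $N>n_1$. The terms omitted from the averages up to time $N$ number at most $2n_0$, and each is $O(\rho_N^2)$. The same crude bound covers $n_0\le N\le n_1$. Since $\|\Sigma^{-1}\|\le64\beta$, we obtain (i). We also obtain, on $G$,
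\begin{equation}\label{Sbar}
\Delta(\bar S,S_n)\le K_n^{O(1)}(n_0/n+n^{-1/2}),\qquad n\ge n_0 .
\end{equation}

\smallskip
\noindent\emph{Step 4: coupling.}
Let $n\ge2n_0$, $T=T_n$ and $k:=n-T\ge3n/4\ge n_1$. Let $G'\in\cF_k$ be the event that $|X_k|\le\rho_n$ and $\sigma>k$. It contains $G$. On $G$ we have $\eta_i\le K_n^{O(1)}/n$ for $k\le i<n$, and thus $\Delta(S_k,S_i)\le K_n^{O(1)}/n$. Apply \eqref{block} with $S=S_k$ on $G'$, and then \eqref{TN}. For every Borel set $A$,
\[
\P[X_n\in A]\le\P[G^c]+\pi(A)+K_n^{O(1)}/n,
\]
which is (ii).

For (iii) we may assume $j\le n$. By \eqref{Sbar}, on $G$ we have $\Delta(\bar S,S_i)\le r:=K_n^{O(1)}(n_0/n+n^{-1/2})$ for $k\le i\le2n$. We may also assume $r\le1/2$, since otherwise the claim is trivial. Apply \eqref{block} with $S=\bar S$ over $T+j$ steps, and then \eqref{TN} to $\bar S$. The distance in (iii) is at most $\delta+1/n+r\sqrt{d(T+j)}$, as required.
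\end{proof}

The parameters can be chosen from a single rough bound $L$, with no other knowledge of $\Lambda$.

\begin{theorem}\label{tuning}
There are absolute constants $C_1,C_2$ with the following property. Let $\pi$ satisfy \eqref{smooth} and \eqref{PI}. Let $x\in\R^d$, $\delta\in(0,1)$ and $L\ge2$ be such that
\[
e^{-L}\Id\preceq\Lambda\preceq e^L\Id,\qquad\max\{d,\ \beta,\ |x-\mu|_\Lambda,\ \log(1/\delta)\}\le L .
\]
Run AM from $X_1=x$ with one of these tunings:
\begin{itemize}
\item[(a)] any $\theta$ with $\theta^{-1}\vee e^{\beta\theta^2d}\le L$, $n_0=\lceil L^{C_1}\rceil$ and $\varepsilon=e^{-L}n_0^{-4}$, using the kernel $P_{\varepsilon\Id}$ in the initial phase;
\item[(b)] $\theta=L^{-C_1}$, $\varepsilon=e^{-L}$, $n_0=2$ and $X_2=X_1$.
\end{itemize}
Then for all $n\ge(L/\delta)^{C_2}$,
\[
\|\Law(X_n)-\pi\|_\TV\le\delta,\qquad
\P\big[\Delta(\Sigma,S_n-\varepsilon\Id)>\delta\big]\le\delta .
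\]
\end{theorem}

\begin{proof}
We apply Theorem \ref{main} with $\delta/4$, conditionally on an initial ensemble.

(a) Note that $\theta\le L$. Outside an event of probability $n_02^{d/2}e^{-n_0^2/(4L^2)}\le\delta/4$, all Gaussian variables of the initial phase satisfy $|Z_k|\le n_0/\theta$. Then $|X_k-x|_\Lambda\le\theta n_0^{-2}\sum_{i\le n_0}|Z_i|\le1$ for $k\le n_0$. Hence $b^2=d$ and $K_0=O(C_1L)$, so $n_0\ge K_0^C$ if $C_1$ is large.

(b) Put $n_*:=\lceil\theta^{-2C}\rceil$ and $L':=L+L_0+\log n_*=O(C_1L)$. By Theorem \ref{confine}, $\max_{k\le n_*}|X_k-\mu|_\Lambda\le(L')^{c_0}$ with probability at least $1-\delta/4$. Regard $X_1,\dots,X_{n_*}$ as the initial ensemble, which does not change the later dynamics. For this ensemble $b\le2(L')^{c_0}$. If $C_1$ is large, then $\beta\theta^2b^2\le1$ and $K_0=O(1/\theta)\le\theta^{-2}$. Hence $n_*\ge K_0^C$.

In both cases $K_0$ and the size of the initial ensemble are at most $L^{O(1)}$. For $C_2$ large, $n\ge(L/\delta)^{C_2}$ therefore implies $e_n\le\delta/2$. Parts (i) and (ii) of Theorem \ref{main} give the claims.
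\end{proof}

\begin{remark}
In the setting of Section \ref{gauss}, choose units with $\|\Sigma\|=1$. Tuning (a) then covers the standard value $\theta=2.38/\sqrt d$, with $L=O(d+|x-\mu|_\Sigma+\log(\kappa/\delta))$.
\end{remark}

\section{Conclusion and Outlook}
\noindent
The AM algorithm needs no well-mixing chain to start from. While one direction of the proposal is too thin, the chain keeps leaving its own covariance ellipsoid, and the determinant grows. Confinement limits this growth, so the thin directions disappear after polynomially many steps.

Three questions are not settled here. First, our exponents are large and we have not optimised them. For log-concave targets they do not compete with those of \cite{LoV}. Second, we do not cover the usual value of $\theta$ without an initial phase, where the covariance might overshoot and lower the acceptance rate. Third, \eqref{smooth} excludes hard constraints, for which one would have to control the time spent near corners.

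\appendix
\section{Proof of the Lemmata}

\subsection{Proof of Lemma \ref{target}}\label{Atarget}
(a) A Poincar\'e inequality with constant $1$ implies that every $1$-Lipschitz $g$ is integrable and satisfies $\pi(g\ge\pi(g)+t)\le3e^{-t}$, see \cite[Section 4.4]{BGL}. By truncation \eqref{PI} extends to linear functions, so $\Sigma\preceq\Id$. Taking $g(x)=|x|$ gives the tail bound. By \eqref{smooth},
\begin{equation}\label{mid}
\pi(x)\le\tfrac12e^{3/2}\big(\pi(x+w)+\pi(x-w)\big)\qquad\text{for }|w|\le\beta^{-1/2}.
\end{equation}
Take $w$ parallel to a unit vector, and integrate over $w$ and over $x$ in an orthogonal hyperplane. It follows that every one-dimensional marginal density is at most $\frac12e^{3/2}\sqrt\beta$. A density bounded by $M$ has variance at least $1/(12M^2)$. This gives the lower bound on $\Sigma$.

(b) Integrate \eqref{mid} over the ball $|w|\le\beta^{-1/2}$, whose volume is at least $(\beta d)^{-d/2}$. With the tail bound this gives $\pi(x)\le3e^{5/2}(\beta d)^{d/2}e^{\sqrt d-|x|}$, which is the lower bound on $V$. Since $\pi(|x|\le2\sqrt d)\ge3/4$, there is $x_0$ with $|x_0|\le2\sqrt d$ and $V(x_0)\le d\log(4\sqrt d)+1$. The upper bound follows from
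\[
V(x)\le2V(x_0)-V(2x_0-x)+2+\beta|x-x_0|^2 .
\]

(c) By (b) there is $j\ge0$ with $\sup_{|x|\le2\rho}V(x)-\inf V\le2^j\le(L_0\rho)^{O(1)}$. Put $w:=y-x$ and $g_i:=V(x+2^iw)-V(x)$. If $2^j|w|\le\beta^{-1/2}$, then \eqref{smooth} gives $g_{i+1}+3\le2(g_i+3)$ for $i<j$. Hence $-2^j\le g_j\le2^j(g_0+3)$, that is, $g_0\ge-4$. Now exchange $x$ and $y$.

(d) As in \cite{ALPW} we pair $w$ with $-w$. By \eqref{smooth},
\[
\alpha(x,x+w)+\alpha(x,x-w)\ge e^{-1-\beta|w|^2/2}.
\]
Integrate against $q_S$.\qed

\subsection{Proof of Lemmata \ref{freeze} and \ref{var}}\label{Acov}
Let $r=\Delta(S,S')\le1/2$. Diagonalising $S^{-1/2}S'S^{-1/2}$ gives
\begin{equation}\label{ratio}
\Big|\log\frac{q_{S'}(w)}{q_S(w)}\Big|\le r\Big(d+\frac{|w|_S^2}{\theta^2}\Big),\qquad
\int q_{S'}\log\frac{q_{S'}}{q_S}\le\frac{dr^2}2 .
\end{equation}
The acceptance step does not increase relative entropy, so Pinsker's inequality gives \eqref{onestep}. For $r>1/2$ that bound is trivial.

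For \eqref{block}, let $X'$ agree with $X$ up to time $k$ and be driven by the same Gaussian and uniform variables afterwards. At time $i$ it uses its own matrix $S_i'$ if $\Delta(S,S_i')\le r$, and $S$ otherwise. On $E$ the two processes agree up to time $k+T$. Given $\cF_k$, the chain rule and \eqref{ratio} bound the relative entropy of $T$ steps of $X'$ with respect to the frozen chain by $Tdr^2/2$. Pinsker's inequality proves Lemma \ref{freeze}.

For Lemma \ref{var} put $A_k:=(k-1)S_k$ and $z_k:=|\xi_k|^2_{S_k}/(k+1)$. By \eqref{rec}, $\det A_{k+1}\ge(1+z_k)\det A_k$. Since $\eta_k\le1/k+2\log(1+z_k)$, the sum is at most $\log n+2\log(\det A_n/\det A_{n_0})$. Finally, $A_{n_0}\succeq e^{-L_0}\Id$ and $A_n\preceq n(1+\rho^2)\Id$.\qed

\subsection{Proof of Lemma \ref{exit}}\label{Aexit}
We embed the two proposals in a complex family and use the holomorphic dependence of resolvents, as in \cite{Ka}. Write $D=D_\ell$, $D^+=D_\ell^+$ and $\gamma=1/N$. By Lemma \ref{target}(b), the Lebesgue measure of $D$ satisfies $|D|\le e^{3L^2}$.

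\smallskip
\noindent\emph{A bound for complex proposals.}
Let $\psi:\R^d\to[-1,1]$ be even and Borel. For complex $z$ with $|z|<1$ put $k_z:=(1+z\psi)q_S$. Then $\operatorname{Re}k_z\ge0$ and $|k_z|\le2q_S$. For $x\in D$ define
\[
a_z(x):=\int\alpha(x,y)k_z(y-x)\dd y,\qquad g_z(x):=\int_{D^+}\alpha(x,y)k_z(y-x)\dd y,
\]
and consider the equation
\begin{equation}\label{res}
(\gamma+a_z(x))v(x)=g_z(x)+\int_D\alpha(x,y)k_z(y-x)v(y)\dd y .
\end{equation}
In the complex space $L^2(D,\pi)$ it reads $(\gamma+B_z)v=g_z$, where $B_z$ is bounded and affine in $z$. For $v$ extended by zero, symmetry gives
\[
\langle B_zv,v\rangle=\frac12\iint|v(x)-v(y)|^2\,(\pi(x)\wedge\pi(y))\,k_z(y-x)\dd x\dd y,
\]
which has nonnegative real part. So \eqref{res} has a unique solution $v_z\in L^2(D,\pi)$. It is holomorphic in $z$, and $\|v_z\|_2\le N\|g_z\|_2$.

We have $|g_z|\le2$, $\pi|g_z|\le2e^{-\ell-H}$ and $\pi(D)\le e^{-\ell}|D|$. By the Cauchy--Schwarz inequality,
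\[
\int_D|v_z|\dd\pi\le2N|D|e^{-\ell-H/2}.
\]
Define $v_z(x)$ at every $x\in D$ by \eqref{res}. Since $\alpha(x,y)\le e^{V(x)}\pi(y)$ and $|\gamma+a_z(x)|\ge\gamma$, the function $z\mapsto v_z(x)$ is holomorphic. With \eqref{norm} it satisfies
\begin{equation}\label{point}
\begin{aligned}
|v_z(x)|&\le N\big(2+4N|D|\,\|q_S\|_\infty\big)e^{V(x)-\ell-H/2}\\
&\le e^{6L^2+V(x)-\ell-H/2}\le e^H .
\end{aligned}
\end{equation}

For real $z$ we have $k_z\ge0$. After division by $\gamma+a_z$, \eqref{res} is then a fixed point equation for a strict contraction in the supremum norm, and this contraction preserves the functions with values in $[0,1]$. As $v_z$ is bounded, it follows that $0\le v_z\le1$ and that $v_0=u_{S,\ell}$ on $D$. For $V(x)=\ell$, \eqref{point} now gives (a).

\smallskip
\noindent\emph{Interpolation.}
Fix $x\in D$ and put $\Psi(\zeta):=v_{\tanh\zeta}(x)$. The strip $|\operatorname{Im}\zeta|\le1/2$ is mapped by $\tanh$ into the open unit disc. So $|\Psi|\le e^H$ on the strip, while $|\Psi|\le1$ on the real axis. The three lines theorem gives $|\Psi(\zeta)|\le e^{2H|\operatorname{Im}\zeta|}$. Cauchy's estimate on discs of radius $1/(2H)$ gives $|\Psi'|\le2eH$ on the real axis. Consequently
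\begin{equation}\label{bern}
|v_t(x)-v_0(x)|\le8Ht,\qquad0\le t\le1/2 .
\end{equation}

\smallskip
\noindent\emph{Choice of $\psi$.}
Let $t:=82L\,(1\wedge\Delta(S,S'))$. Claim (b) is trivial unless $0<t\le1/2$. In that case put
\[
\psi(w):=\frac1t\Big(\frac{q_{S'}(w)}{q_S(w)}-1\Big)\one_{\{|w|_S^2\le40\theta^2L\}} .
\]
By \eqref{ratio}, $|\psi|\le1$. The kernel $k_t$ equals $q_{S'}$ on the ellipsoid $|w|_S^2\le40\theta^2L$ and $q_S$ outside it. Since $S'\preceq2S$,
\[
\int|k_t-q_{S'}|\le2\,\P[\chi_d^2>20L]\le2\cdot2^{d/2}e^{-5L}\le N^{-3}.
\]
Extend $v_t$ by $\one_{D^+}$ outside $D$, and let $h:=v_t-u_{S',\ell}$, which vanishes outside $D$. For $x\in D$, \eqref{res} gives
\[
(1+\gamma)h(x)-P_{S'}h(x)=\int(v_t(y)-v_t(x))\,\alpha(x,y)(k_t-q_{S'})(y-x)\dd y .
\]
Hence $(1+\gamma)\sup|h|\le\sup|h|+N^{-3}$, that is, $\sup|h|\le N^{-2}$. Together with \eqref{bern} this proves (b).\qed

\subsection{Proof of Lemmata \ref{escape} and \ref{mix}}\label{Afrozen}
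Let $S$ be admissible, $P:=P_S$ and $\cE(f):=\langle f,f-Pf\rangle$. We first record three facts.

\smallskip
\noindent\emph{Positivity.}
The operator $P$ is self-adjoint and positive semidefinite on $L^2(\pi)$, cf.\ \cite{Ba}. Indeed, $\pi(x)\wedge\pi(y)=\int_0^\infty\one_{\{\pi(x)>t\}}\one_{\{\pi(y)>t\}}\dd t$, and $q_S$ has a positive Fourier transform.

\smallskip
\noindent\emph{The first move.}
Let $|x|\le K^p$ and let $\tau$ be the time of the first accepted move from $x$. It is geometric with parameter at least $a$, and it is independent of $X_\tau$. By \eqref{norm} and Lemma \ref{target}(b),
\begin{equation}\label{warm}
\Law(X_\tau)\le a^{-1}e^{V(x)}\|q_S\|_\infty\,\pi\le e^{B}\pi,\qquad B=K^{O(1)} .
\end{equation}

\smallskip
\noindent\emph{Small shifts.}
If $|w|_S\le\theta a$, then
\begin{equation}\label{shift}
\int(f(x+w)-f(x))^2\,(\pi(x)\wedge\pi(x+w))\dd x\le\frac{16}a\,\cE(f).
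\end{equation}
This is a form of the close coupling argument, see \cite{ALPW}. Let $x,x'$ differ by $\pm w$ and satisfy $\pi(x)\ge\pi(x')$, so that $\alpha(x,\cdot)\le\alpha(x',\cdot)$. The two proposals are within $a/2$ in total variation. Hence the measure $\alpha(x,y)(q_S(y-x)\wedge q_S(y-x'))\dd y$ has mass at least $a/2$, and it lies below both $P(x,\cdot)$ and $P(x',\cdot)$. Integrating against it gives
\[
\frac a2(f(x)-f(x'))^2\pi(x')\le2Q(x)+2Q(x'),
\]
where $Q(x):=\pi(x)\int(f(y)-f(x))^2P(x,\mathrm{d}y)$. As $\int Q\dd x=2\cE(f)$, \eqref{shift} follows.

\begin{proof}[Proof of Lemma \ref{escape}]
Let $v$ be a unit eigenvector for $\lambda:=\lambda_{\min}(S)$. The set $F$ lies in the slab $|v^T(y-m)|\le K^p\sqrt\lambda$. Therefore its translates by
\[
w_i:=3iK^p\sqrt\lambda\,v,\qquad1\le i\le\lceil16e^4\rceil,
\]
are disjoint. For $p'$ large, Lemma \ref{target}(c) gives $\pi(y)\le e^4\pi(y+tw_i)$ for $y\in F$ and $0\le t\le1$. So for every $f\in L^2(\pi)$ there is an $i$ with
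\[
\int_Ff(y+w_i)^2\pi(y)\dd y\le\frac1{16}\|f\|_2^2 .
\]
Since $|w_i|_S=O(K^p)$, the shift $w_i$ splits into $K^{O(1)}$ equal shifts to which \eqref{shift} applies. The Cauchy--Schwarz inequality yields
\begin{equation}\label{thin}
\int_Ff^2\dd\pi\le\frac18\|f\|_2^2+B_1\cE(f),\qquad1\le B_1=K^{O(1)},
\end{equation}
with an exponent independent of $p'$.

We convert this into an occupation bound by the Feynman--Kac method, cf.\ \cite{Wu}. Define $s>0$ by $\omega:=1-e^{-s}=1/(2B_1)$, and let $M:=e^{s\one_F/2}Pe^{s\one_F/2}$. For $g=e^{-s\one_F/2}f$, \eqref{thin} gives
\[
\|g\|_2^2=\|f\|_2^2-\omega\int_Ff^2\dd\pi\ge\Big(1-\frac\omega8\Big)\big(\|f\|_2^2-\cE(f)\big)\ge e^{-s/8}\langle g,Mg\rangle .
\]
By positivity, $M$ has norm at most $e^{s/8}$. Let $N_T:=\sum_{j=0}^{T-1}\one_F(X_j)$. For the stationary chain,
\[
\E^S_\pi[e^{sN_T}]=\langle e^{s\one_F/2},M^{T-1}e^{s\one_F/2}\rangle\le2e^{sT/8},
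\]
so $N_T\ge T/4$ has probability at most $2e^{-sT/8}$. For a chain started in $F$, \eqref{warm} then bounds the probability of $N_T>T/2$ by
\[
(1-a)^{\lfloor T/4\rfloor}+2e^{B-sT/8}\le\frac1{10},
\]
provided $p'$ is large. For an arbitrary starting point, apply this at the first time $j\ge1$ with $X_j\in F$. The expected number of visits at times $1,\dots,T$ is at most $T/2+T/10$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mix}]
Let $\rho\ge1$, to be chosen below. With $c$ from Lemma \ref{target}, put
\[
h:=d^{-1/2}\min\{(K\rho)^{-c},\ \theta aK^{-p/2}\}.
\]
Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and let $\varphi(w):=\prod_ih^{-1}\chi(w_i/h)^2$. This is a probability density with $\int|\nabla\varphi|^2/\varphi=O(d/h^2)$. For Borel $f:\R^d\to[0,1]$ put
\[
f_h(x):=\int f(x+w)\varphi(w)\dd w,\qquad R(x):=\int(f(x+w)-f(x))^2\varphi(w)\dd w .
\]
Since $\int\nabla\varphi=0$, the Cauchy--Schwarz inequality gives $|\nabla f_h|^2\le O(d/h^2)R$ and $(f-f_h)^2\le R$. By \eqref{PI}, $\Var_\pi(f)\le O(d/h^2)\,\pi(R)$. On $|x|\le\rho$ we estimate $\pi(R)$ by Lemma \ref{target}(c) and \eqref{shift}, and elsewhere by Lemma \ref{target}(a). The result is a weak Poincar\'e inequality in the sense of \cite{RW}:
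\[
\Var_\pi(f)\le B_2\cE(f)+s,\qquad 1\le B_2=O\Big(\frac d{h^2a}\Big),\quad s=O\Big(\frac d{h^2}\Big)e^{\sqrt d-\rho}.
\]
As $1/h\le K^{O(1)}\rho^c$, we can choose $\rho=K^{O(1)}$ with $s\le e^{-2B-4K}$. Then $B_2=K^{O(1)}$.

By positivity,
\[
\Var_\pi(Pf)\le\Var_\pi(f)-\cE(f)\le(1-1/B_2)\Var_\pi(f)+s/B_2 .
\]
Iteration gives $\Var_\pi(P^jf)\le e^{-j/B_2}+s$. Finally, by \eqref{warm},
\[
|P^Tf(x)-\pi(f)|\le(1-a)^{\lfloor T/2\rfloor}+e^B\big(e^{-T/(2B_2)}+s\big)^{1/2}\le e^{-K}
\]
for $T\ge K^{p'}$ and $p'$ large.
\end{proof}

\end{document}
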